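\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\inv}{inv}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Sharp Bounds for Non-Homotopic Drawings of Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
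Let $h(n,k)$ be the maximum number of edges in an $n$-vertex multigraph drawn in the plane so that no two edges are homotopic, and each edge crosses itself and each other edge at most $k$ times. Gir\~ao, Illingworth, Scott and Wood showed that $h(n,k)\leq 6^{13n(k+1)}$, and Hubard and Parlier improved this to $\OO(ne^{24\sqrt{n(k+1)}})$. We prove that $h(n,k)\leq 20ne^{\pi\sqrt{(n-1)k}}$. The constant $\pi$ is best possible: for $n\geq3$ we show that $\log h(n,k)=(\pi+o(1))\sqrt{(n-2)k}$ as $k/n\to\infty$.

For $1\leq k<n$ we prove that $h(n,k)=(\Theta(n/k))^{k+1}$. Hence $\log h(n,k)$ is determined up to a constant factor for all $n$ and $k$, and asymptotically when $k/n$ tends to $0$ or to $\infty$. We also obtain a crossing lemma for non-homotopic drawings with the optimal leading constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many edges can be drawn between $n$ points in the plane if the edges must be topologically different and no two may cross often? To make this precise, call a drawing of a multigraph \defn{non-homotopic} if no edge can be deformed into a parallel edge without sweeping over another vertex. Call it \defn{$k$-crossing} if each edge crosses itself at most $k$ times and each other edge at most $k$ times. Neither condition alone limits the number of edges. Let $h(n,k)$ be the maximum number of edges in an $n$-vertex drawing that satisfies both.

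Juvan, Malni\v{c} and Mohar~\cite{JMM96} showed that $h(n,k)$ is finite. Pach, Tardos and T\'oth~\cite{PTT22} constructed drawings with $2^{\Omega(\sqrt{nk})}$ edges for $k\geq n\geq3$. Gir\~ao, Illingworth, Scott and Wood~\cite{GISW} proved that
\begin{equation}\label{eq:GISW}
 \binom{n}{k+1}\leq h(n,k)\leq 6^{13n(k+1)},
\end{equation}
and asked for the true growth rate. The strongest upper bound that we know of is due to Hubard and Parlier~\cite{HP25}, who used circle packings to bound the number of (non-trivial) edges by
\begin{equation}\label{eq:HP}
 e^6n\,e^{24\sqrt{(n-1)(k+1)}}.
\end{equation}

Our first result replaces the $24$ in this exponent by $\pi$.

\begin{theorem}\label{Upper}
For all positive integers $n$ and $k$,
\[
 h(n,k)\leq 20n\,e^{\pi\sqrt{(n-1)k}}.
\]
\end{theorem}

No smaller constant is possible. In fact, we determine the exponent asymptotically for each $n$. (All logarithms are natural.)

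\begin{theorem}\label{LargeK}
As $k/n\to\infty$, uniformly for $n\geq3$,
\[
 \log h(n,k)=(\pi+o(1))\sqrt{(n-2)k}.
\]
\end{theorem}

Pach, Tardos and T\'oth~\cite{PTT22} asked for the maximum number $f(n,k)$ of pairwise non-homotopic oriented loops with a common base point in the plane minus $n$ points, where all self-crossing and pairwise crossing numbers are less than $k$. We have $f(n,k)\leq2h(n+1,k)$, and our construction uses only loops at one vertex. So for $n\geq2$ and $k/n\to\infty$ we also obtain
\[
 \log f(n,k)=(\pi+o(1))\sqrt{(n-1)k}.
\]
For $n=2$ this sharpens the estimate $f(2,k)=e^{\Theta(\sqrt k)}$ of Bla\v{z}ej, Opler, \v{S}ileikis and Valtr~\cite{BOSV21}.

When $k$ is small compared with $n$, the lower bound in \eqref{eq:GISW} is far below \eqref{eq:HP}: for fixed $k$, one is polynomial in $n$ and the other is exponential in $\sqrt n$. Our second main result closes this gap.

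\begin{theorem}\label{SmallK}
There is an absolute constant $C$ such that, for all integers $1\leq k<n$,
\[
 \Bigl(\frac{n}{k+1}\Bigr)^{k+1}\leq h(n,k)\leq\Bigl(\frac{Cn}{k+1}\Bigr)^{k+1}.
\]
\end{theorem}

The lower bound here comes from \eqref{eq:GISW}; the upper bound is new. Since $h$ is non-decreasing in $k$, the three theorems give, for all $n\geq3$,
\[
 \log h(n,k)=\begin{cases}\Theta\bigl(k\log(2n/k)\bigr)&\text{if }1\leq k\leq n,\\ \Theta\bigl(\sqrt{nk}\bigr)&\text{if }k\geq n.\end{cases}
\]

The proof of Theorem~\ref{Upper} uses only the average number of crossings between two edges, so it also gives a crossing lemma. A loop is \defn{trivial} if it can be shrunk to its end-vertex without its interior meeting any vertex.

\begin{theorem}\label{Crossing}
Every non-homotopic drawing with $n\geq2$ vertices, $m\geq9n$ edges and no trivial loop has at least
\[
 \frac{m^2}{2\pi^2(n-1)}\Bigl(\log^2\frac{m}{9n}-2\Bigr)
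\]
crossings.
\end{theorem}

For fixed $n\geq 3$ and $k\to\infty$, the drawings given by Theorem~\ref{LargeK} have at most $(1+o(1))\frac{m^2\log^2m}{2\pi^2(n-2)}$ crossings. So the constant $1/(2\pi^2)$ cannot be increased.

Several earlier results are closely related to ours. Hubard and Parlier~\cite{HP25} proved a version of Theorem~\ref{Crossing} with the bound $\frac{m^2}{512(n-1)}\bigl(\log^2\frac{m}{e^6n}-256(n-1)\bigr)$. This is positive only when $m$ is exponential in $\sqrt n$, whereas our bound is positive for $m\geq38n$. For edges without self-crossings, Przytycki~\cite{Przytycki15} proved the bound $\OO_k(n^{k+1})$. His proof relies on the edges being simple. It also loses a factor of at least $n-1$ for each additional crossing, so for large $k$, Theorem~\ref{SmallK} is stronger even for simple edges.

There is parallel work on closed curves in a fixed hyperbolic surface of Euler characteristic $\chi$. Aougab and Souto~\cite{AS18} used random geodesics to obtain a lower bound, featuring the constant $\pi$, on the number of types of curves with given self-intersection number. Torkaman~\cite{Torkaman26} bounded the entropy of a geodesic current in terms of its self-intersection number. Parlier~\cite{Parlier26} showed that the number of closed geodesics with length at most $L$ and at most $K$ self-intersections is at most $e^{2\pi\sqrt{\abs\chi K}}$ times a polynomial in $L$ that depends on the metric. Our Lemma~\ref{Entropy} is an inequality of the same kind for arcs. It involves no metric, and its constant is optimal.

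Section~\ref{sec:encoding} sets up an encoding that is used for all the upper bounds. Section~\ref{sec:entropy} proves Theorems~\ref{Upper} and~\ref{Crossing} and the upper bound in Theorem~\ref{LargeK}. The matching construction is in Section~\ref{sec:construction}. Theorem~\ref{SmallK} is proved in Section~\ref{sec:small}, and Section~\ref{sec:open} lists some open problems.

The idea behind the upper bounds is as follows. Triangulate the punctured plane, and describe each edge of the drawing by its sequence of left and right turns. If two strands enter a triangle through the same side, and the one that came from the left turns right while the other turns left, then they must cross. So, among the strands through a given side, nearly all the left turns come before nearly all the right turns. Binary strings that are nearly sorted are counted by integer partitions, and this is the source of the constant $\pi$. For small $k$, we instead use a shattering argument to steer two edges into crossing $k+1$ times. Planar separators control the order in which the triangles are visited.

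\subsection{Notation}\label{sec:notation}

We use the conventions of~\cite{GISW}. In a \defn{drawing}, vertices are distinct points of $\RR^2$, edges are curves whose interiors avoid the vertices, and crossings are counted with multiplicity. Two edges with the same ends $v,w$ are \defn{homotopic} if, suitably oriented, they are homotopic with fixed ends in the plane minus the vertices other than $v$ and $w$. A family of curves is in \defn{general position} if all its crossings are transversal double points.

A \defn{punctured surface} $S$ is a closed connected oriented surface minus a non-empty finite set, such that $s\coloneqq-\chi(S)\geq1$. Give $S$ a complete hyperbolic metric of finite area. Its universal cover is the hyperbolic plane $\HH$, and the punctures lift to \defn{cusp points} on the circle at infinity. A curve from a puncture to a puncture is \defn{essential} if its lifts have distinct ends. An \defn{arc} is the homotopy class of an essential curve, which need not be simple. Equivalently, it is the orbit, under the deck group, of a pair of distinct cusp points; these pairs are its \defn{lifts}. Every arc has two distinct orientations, and a bar denotes reversal.

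For arcs $\alpha$ and $\beta$, let $i(\alpha,\beta)$ be the number of lifts of $\beta$ whose ends alternate around the circle with the ends of a fixed lift of $\alpha$. We use the following standard facts.
\begin{itemize}
\item Two curves representing $\alpha$ and $\beta$ cross at least $i(\alpha,\beta)$ times, and a curve representing $\alpha$ crosses itself at least $i(\alpha,\alpha)/2$ times. The geodesic representatives of distinct arcs attain these bounds.
\item Disjoint simple curves representing distinct arcs can be extended to an ideal triangulation of $S$. Every ideal triangulation has $3s$ edges.
\end{itemize}

Consider a non-homotopic drawing with vertex set $V$, where $\abs V=n\geq2$. It has at most $n$ trivial loops. The other edges represent distinct arcs in $\RR^2\setminus V$, for which $s=n-1$. Replacing these edges by slightly perturbed geodesics, we may assume that they are in general position.

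In~\cite{PTT22}, a homotopy between edges must also avoid their end-vertices, so more drawings count as non-homotopic. The previous paragraph applies equally to those drawings, and so do Theorems~\ref{Upper}, \ref{SmallK} and~\ref{Crossing}.

We write $\Ent$ for Shannon entropy, $\mathbf I$ for mutual information, and $\eta(z)=-z\log z-(1-z)\log(1-z)$. Implicit constants are absolute.

\section{Encoding Arcs}\label{sec:encoding}

This section encodes oriented arcs as branches in a forest of binary trees. Reading crossings from sequences of turns is a classical technique; see Birman and Series~\cite{BS84} and Cohen and Lustig~\cite{CL87}.

Fix an ideal triangulation of a punctured surface $S$, and lift it to $\HH$. A \defn{gate} is a lifted edge together with a choice of one side, its \defn{front}. Facing the front, a gate $g$ has a left end and a right end. Let $I(g)$ consist of the cusp points strictly in front of $g$ together with the right end of $g$. The other two sides of the triangle in front of $g$, facing out of that triangle, are gates $g^\sL$ on the left and $g^\sR$ on the right. Note that $I(g)$ is the disjoint union of $I(g^\sL)$ and $I(g^\sR)$. The deck group acts freely on gates. The orbit of a gate is its \defn{label}, so there are $6s$ labels.

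A \defn{node} $[a,g]$ is the orbit of a pair $(a,g)$, where $g$ is a gate and $a$ is a cusp point strictly behind $g$. Its label is the label of $g$. Its \defn{left child} is $[a,g^\sL]$ and its \defn{right child} is $[a,g^\sR]$. If $a$ is a vertex of the triangle behind $g$, then $[a,g]$ has no parent and is called a \defn{root}. Every other node has exactly one parent. Thus the nodes form $6s$ infinite binary trees, with one root of each label. Each node counts as a descendant of itself.

Nodes with the same label can be written using the same gate $g$. Order them by setting $[a,g]<[a',g]$ if $a$ comes before $a'$ when the part of the circle behind $g$ is traversed from the left end of $g$ to the right end.

Let $(a,b)$ be a lift of an oriented arc $\alpha$. In each triangle with vertex $a$, take the side opposite $a$, facing away from $a$. The sets $I(g)$ for these gates partition the cusp points other than $a$. So exactly one of these gates, $g_0$, has $b\in I(g_0)$. Given $g_j$, let $g_{j+1}$ be the one of $g_j^\sL,g_j^\sR$ with $b\in I(g_{j+1})$. The \defn{branch} of $\alpha$ is the infinite path
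\[
 [a,g_0],\ [a,g_1],\ [a,g_2],\ \dotsc,
\]
which starts at a root and does not depend on the lift. We say that $\alpha$ \defn{passes through} these nodes, and \defn{turns left} or \defn{turns right} at each of them according to which child comes next. The point $b$ is the right end of $g_j$ for all large $j$. Hence distinct oriented arcs have distinct branches.

An \defn{inversion} of an ordered pair $(\alpha,\beta)$ of oriented arcs is a pair of nodes $u<v$ with the same label such that $\alpha$ turns right at $u$ and $\beta$ turns left at $v$. Let $\inv(\alpha,\beta)$ be the number of inversions. For the sharp constant, it matters that the next lemma counts both orientations of $\beta$ at once.

\begin{lemma}\label{Inversions}
For all oriented arcs $\alpha$ and $\beta$,
\[
 \inv(\alpha,\beta)+\inv(\beta,\alpha)+\inv(\alpha,\bar\beta)+\inv(\bar\beta,\alpha)\leq i(\alpha,\beta).
\]
\end{lemma}

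\begin{proof}
Fix a lift $(a,b)$ of $\alpha$, with gates $g_0,g_1,\dotsc$. Each inversion counted on the left consists of a node $[a,g_j]$ on the branch of $\alpha$ and a node $[a',g_j]$ on the branch of $\beta$ or $\bar\beta$. The second node gives a lift $(a',b')$ of $\beta$ or $\bar\beta$ such that one of $b,b'$ is in $I(g_j^\sL)$ and the other is in $I(g_j^\sR)$. The points $a,a'$ are strictly behind $g_j$, and their left-to-right order is opposite to that of $b,b'$. So $\{a,b\}$ and $\{a',b'\}$ alternate.

It remains to recover the inversion from the unordered pair $\{a',b'\}$. The sets $I(g_0)\supset I(g_1)\supset\dotsb$ are nested, $b'\in I(g_j)\setminus I(g_{j+1})$, and $a'\notin I(g_j)$. So $b'$ is the point of the pair that lies in more of these sets, and $j$ is the last index with $b'\in I(g_j)$. This determines both nodes and the choice between $\beta$ and $\bar\beta$. The turn of $\alpha$ at $[a,g_j]$ then determines which of the four terms counts the inversion.
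\end{proof}

\section{Entropy of Non-Homotopic Drawings}\label{sec:entropy}

Theorems~\ref{Upper} and~\ref{Crossing} are short consequences of the following inequality.

\begin{lemma}\label{Entropy}
Let $\alpha$ and $\beta$ be independent random arcs, with the same finitely supported distribution, on a punctured surface of Euler characteristic $-s$. Then
\[
 \Ent(\alpha)\leq\log(9s)+\pi\sqrt{s\,\Ex\, i(\alpha,\beta)+\tfrac16}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{Upper} and~\ref{Crossing}]
Since $h(1,k)=1$, assume that $s=n-1\geq1$. Suppose that a non-homotopic drawing has $m\geq1$ non-trivial edges, with $X$ crossings among them. For the uniform distribution on the corresponding arcs, $\Ex\,i(\alpha,\beta)\leq2X/m^2$. By Lemma~\ref{Entropy},
\begin{equation}\label{eq:mX}
 \log\frac{m}{9s}\leq\pi\sqrt{\frac{2sX}{m^2}+\frac16}.
\end{equation}
Since $\pi^2/6<2$, this gives Theorem~\ref{Crossing}.

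If the drawing is $k$-crossing, then $2X\leq km(m+1)$. If also $m\geq3sk$, then the square root in \eqref{eq:mX} is at most $\sqrt{sk+1/2}\leq\sqrt{sk}+1/4$. As $9e^{\pi/4}<19.8$, we get $m\leq19.8\,se^{\pi\sqrt{sk}}$. This is clearly also true if $m<3sk$. Adding at most $n$ trivial loops gives Theorem~\ref{Upper}.
\end{proof}

To prove Lemma~\ref{Entropy} we need a continuous form of the usual proof that an integer $N$ has at most $e^{\pi\sqrt{2N/3}}$ partitions.

\begin{lemma}\label{Partitions}
Let $p\colon[0,A]\to[0,1]$ be a step function, and let
\[
 \Phi(p)\coloneqq\iint_{0<x<y<A}(1-p(x))\,p(y)\,dx\,dy.
\]
Then $\int_0^A\eta(p(x))\,dx\leq\theta\,\Phi(p)+\frac{\pi^2}{6\theta}$ for every $\theta>0$.
\end{lemma}

\begin{proof}
Let $\mu=\int_0^Ap$. Then
\[
 \Phi(p)=\int_0^Ax\,p(x)\,dx-\frac{\mu^2}2=\int_0^\mu(\mu-x)(1-p(x))\,dx+\int_\mu^A(x-\mu)\,p(x)\,dx.
\]
For real $c$, the maximum of $\eta(z)-cz$ over $z\in[0,1]$ is $\log(1+e^{-c})$. Apply this with $c=\theta\abs{x-\mu}$, taking $z=1-p(x)$ for $x<\mu$ and $z=p(x)$ for $x\geq\mu$. Integrating,
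\[
 \int_0^A\eta(p(x))\,dx\leq\theta\,\Phi(p)+2\int_0^\infty\log(1+e^{-\theta x})\,dx=\theta\,\Phi(p)+\frac{\pi^2}{6\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Entropy}]
Fix any ideal triangulation. Let $N=6s$ and $\kappa=\Ex\,i(\alpha,\beta)$. Orient $\alpha$ and $\beta$ by independent fair coins, giving $\vec\alpha$ and $\vec\beta$. Then $\Ent(\vec\alpha)=\Ent(\alpha)+\log2$. The four terms in Lemma~\ref{Inversions} now have equal expectation, so
\begin{equation}\label{eq:quarter}
 \Ex\inv(\vec\alpha,\vec\beta)\leq\kappa/4.
\end{equation}

In each of the $N$ trees, list the possible branches of $\vec\alpha$ from left to right. Cut this list into as few intervals, called \defn{blocks}, as possible so that each block is a single branch or has probability at most $1/N$. Two consecutive blocks have total probability more than $1/N$. So a tree of probability $z$ has at most $2Nz+1$ blocks, and there are at most $3N$ blocks in all.

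Call a node $u$ \defn{active} if some block contains both a branch turning left at $u$ and a branch turning right at $u$. There are finitely many active nodes. Since blocks are intervals, the block in question is unique. Let $l_u$ and $r_u$ be the probabilities that $\vec\alpha$ lies in this block and turns left or right at $u$, respectively. Reveal first the block of $\vec\alpha$ and then its turns one at a time. The chain rule gives
\begin{equation}\label{eq:chain}
 \Ent(\vec\alpha)\leq\log(3N)+\sum_{u\text{ active}}(l_u+r_u)\,\eta\Bigl(\frac{l_u}{l_u+r_u}\Bigr).
\end{equation}

For each label $\tau$, define a step function $p_\tau$ with one step for each active node $u$ of label $\tau$, in increasing order. The step for $u$ has length $l_u+r_u$ and value $l_u/(l_u+r_u)$. The sum in \eqref{eq:chain} equals $\sum_\tau\int\eta(p_\tau)$. Moreover,
\[
 \Phi(p_\tau)=\sum_{u<v}r_ul_v+\frac12\sum_ur_ul_u,
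\]
where $u$ and $v$ range over the active nodes of label $\tau$. Summed over $\tau$, the first term is at most $\kappa/4$, by \eqref{eq:quarter}. The sum of $2r_ul_u$ over all active nodes is the probability that $\vec\alpha$ and $\vec\beta$ are different members of one block, which is at most $1/N$. Hence $\sum_\tau\Phi(p_\tau)\leq(\kappa+1/N)/4$. By \eqref{eq:chain} and Lemma~\ref{Partitions}, for every $\theta>0$,
\[
 \Ent(\alpha)\leq\log(9s)+\frac\theta4\Bigl(\kappa+\frac1{6s}\Bigr)+\frac{\pi^2s}{\theta}.
\]
Minimising over $\theta$ completes the proof.
\end{proof}

Theorem~\ref{LargeK} has $n-2$ where Theorem~\ref{Upper} has $n-1$, because the end-vertex of an edge is not an obstacle to homotopy. To exploit this, we concatenate many edges before applying Lemma~\ref{Entropy}. The next lemma shows that cancellation then costs little entropy. It will also be used in the construction.

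\begin{lemma}\label{Products}
Let $w_1,\dotsc,w_t$ be independent random elements of a finitely generated free group, each of word length at most $\Lambda$. Then
\[
 \Ent(w_1\dotsm w_t)\geq\sum_{j=1}^t\Ent(w_j)-3t\log(\Lambda+1).
\]
\end{lemma}

\begin{proof}
Let $v=w_1\dotsm w_{t-1}$ and $w=w_t$. Write $v=v'z$ and $w=z^{-1}w'$ as reduced words, where $v'w'$ is reduced. Let $c,c'\in\{0,\dotsc,\Lambda\}$ be the lengths of $z$ and $w'$. Given $c$, the word $z$ is a function of $v$ and is also a function of $w$. So
\[
 \Ent(z\mid c)\leq\mathbf I(v;w\mid c)\leq\mathbf I(v;w)+\Ent(c)=\Ent(c).
\]
The tuple $(vw,c,c',z)$ determines $(v,w)$. Hence $\Ent(v)+\Ent(w)\leq\Ent(vw)+3\log(\Lambda+1)$, and the lemma follows by induction.
\end{proof}

Summing the following bound over all pairs of vertices gives the upper bound in Theorem~\ref{LargeK}.

\begin{lemma}\label{Parallel}
Consider a non-homotopic $k$-crossing drawing with $n\geq3$ vertices, where $k\geq1$. If it has $m\geq1$ edges between vertices $x$ and $y$ \textup{(}possibly $x=y$\textup{)}, then
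\[
 \log m\leq\pi\sqrt{(n-2)(k+\OO(1))}+\OO(\log(nk)).
\]
\end{lemma}

\begin{proof}
Delete all other edges. We may assume that no edge is trivial, that the edges are in general position, and that $m\geq k$. Orient them from $x$ to $y$. Let $S$ be the plane minus the vertices other than $x$ and $y$; if $x\neq y$, remove one further point that is on no edge. So $S$ has punctures $\infty,p_1,\dotsc,p_{n-1}$, and $s=n-2$.

Each puncture can be joined to a fixed point near $x$ by a curve that crosses each edge $\OO(k)$ times: travel until an edge is reached, and then run alongside that edge. Take a tree that connects $x$ and the punctures along these curves. Running parallel to its paths, we obtain simple curves $\lambda_0,\lambda_1,\dotsc,\lambda_{n-1}$ from $\infty$ to $x,p_1,\dotsc,p_{n-1}$, whose interiors are disjoint and avoid $x$ and $y$. Together they cross each edge at most $\Lambda$ times, for an integer $\Lambda$ with $2\leq\Lambda=\OO(n^2k)$.

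Number the punctures so that $\lambda_1$ is next to $\lambda_0$ at $\infty$. Following these two curves gives a simple curve $\rho$ from $p_1$ to $x$ that crosses none of $\lambda_1,\dotsc,\lambda_{n-1}$, and crosses each edge at most $\Lambda$ times.

The signed crossings of a path with $\lambda_1,\dotsc,\lambda_{n-1}$ spell an element of the free group on $a_1,\dotsc,a_{n-1}$. The complement of these curves is a disc, so this element and the ends of the path determine its homotopy class. Thus the edges give $m$ different elements of length at most $\Lambda$.

Let $t=2\Lambda$, and choose edges $\gamma_1,\dotsc,\gamma_t$ independently and uniformly. Let $\gamma=\gamma_1\bar\gamma_2\gamma_3\dotsm\bar\gamma_t$, and let $w$ be its group element. Let $\alpha$ be the arc represented by $\rho\gamma\bar\rho$, or by $\lambda_1$ if $\rho\gamma\bar\rho$ is not essential. Then $\alpha$ determines $w$ up to multiplication on each side by a power of $a_1$. This leaves at most $(2t\Lambda+1)^2$ possibilities for $w$. By Lemma~\ref{Products},
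\[
 \Ent(\alpha)\geq t\log m-\OO(t\log\Lambda).
\]

Let $\beta$ be an independent copy of $\alpha$. Draw both using separate parallel copies of their pieces, joined by chords in small discs around $x$ and $y$. Copies of different edges cross at most $k$ times, and copies of the same edge cross at most $2k$ times. So copies of two independent edges cross at most $k+k/m\leq k+1$ times in expectation. The chords add at most $(t+1)^2$ crossings, and the copies of $\rho$ or $\lambda_1$ add at most $4t\Lambda=2t^2$. Hence $\Ex\,i(\alpha,\beta)\leq t^2(k+\OO(1))$. Now apply Lemma~\ref{Entropy} and divide by $t$.
\end{proof}

\section{Construction of Drawings}\label{sec:construction}

We now prove the lower bound in Theorem~\ref{LargeK}. As in~\cite{AS18}, the constant $\pi$ comes from random geodesics. These give loops with few crossings on average, and we concatenate them to make every pair close to average. Concatenation is also used in the construction of~\cite{PTT22}, and a decomposition into pairs of pants is used in that of~\cite{HP25}.

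Let $T$ be the sphere with three punctures, with its complete hyperbolic metric of area $2\pi$. Three geodesics, the \defn{seams}, cut $T$ into two ideal triangles. Fix a seam $\lambda$, which joins two different punctures, and a point $o\in\lambda$. The two loops that follow $\lambda$ towards one of its ends, circle that end and return form a basis of $\pi_1(T,o)$. Word length is measured in this basis.

\begin{lemma}\label{RandomLoops}
For every $\eps>0$ and all sufficiently large $M$, there are $M$ loops at $o$ in general position, representing distinct elements of $\pi_1(T,o)$, such that\textup{:}
\begin{itemize}
\item they have at most $(1+\eps)\frac{M^2\log^2M}{2\pi^2}$ crossings in total, including self-crossings\textup{;}
\item each has word length $\OO(\log^6M)$ and crosses $\lambda$ at most $\OO(\log^6M)$ times.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=\log M+\sqrt{\log M}$ and $D=2\log L$. Let $B$ be the set of points within distance $D$ of $o$. From the standard form of a cusp, $T\setminus B$ has area $\OO(e^{-D})=\OO(L^{-2})$, and the injectivity radius on $B$ is $\Omega(L^{-2})$.

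Let $\gamma$ be the geodesic segment of length $L$ starting from a uniformly random unit tangent vector of $T$. The geodesic flow preserves the uniform (Liouville) measure. This gives Crofton's formula~\cite{Santalo76}: the expected number of crossings of $\gamma$ with a fixed piecewise geodesic curve of length $\ell$ is
\begin{equation}\label{eq:Crofton}
 \frac{\ell L}{2\pi\operatorname{area}(T)}\int_0^{2\pi}\abs{\sin\theta}\,d\theta=\frac{\ell L}{\pi^2}.
\end{equation}

Call $\gamma$ \defn{good} if it stays in $B$. If $\gamma$ is not good, then one of the uniformly distributed points $\gamma(0),\gamma(1),\dotsc,\gamma(\lfloor L\rfloor)$ is further than $D-1$ from $o$. So $\gamma$ is good with probability $1-\OO(1/L)$. Condition on this event, and join both ends of $\gamma$ to $o$ by shortest paths. This defines a random loop in $B$. We establish three properties of it.

First, two independent such loops cross at most $(1+o(1))L^2/\pi^2$ times in expectation. Indeed, shortest paths from $o$ in different directions do not cross. By \eqref{eq:Crofton}, the remaining crossings have expectation at most $(L^2+4DL)/\pi^2$ divided by the probability that both segments are good.

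Second, the loop represents any given $w\in\pi_1(T,o)$ with probability $o(1/M)$. To see this, fix a lift $\tilde o$ of $o$. If the loop represents $w$, then $\gamma$ has a lift that starts within distance $D$ of $\tilde o$ and ends within distance $D$ of $w\tilde o$. The possible starting points have area $\OO(e^D)$. Two segments of length $L$ that leave a point at angle $\theta$ end at distance $d$, where $\sinh(d/2)=\sinh L\sin(\theta/2)$. So from each starting point, the possible directions have measure $\OO(e^{D-L})$. The probability is therefore $\OO(L^4e^{-L})=o(1/M)$.

Third, for a small constant $c>0$, two geodesic segments in $B$ of length at most $cL^{-2}$ cross at most once. The loop and the parts of the seams in $B$ are covered by $\OO(L^3)$ such segments. So the loop crosses itself and the seams $\OO(L^6)$ times. In particular, it has word length $\OO(L^6)$.

Fix $\delta>0$ with $(1+\delta)^3<1+\eps$, and take $\lceil(1+\delta)M\rceil$ independent loops. They are almost surely in general position. The expected number of homotopic pairs is $o(M)$, so with probability $1-o(1)$ they represent at least $M$ elements. By Markov's inequality, with probability at least $\delta/(1+\delta)$ the number of crossings between different loops is at most $((1+\delta)^3+o(1))M^2L^2/(2\pi^2)$. So both events occur for some outcome. There are only $\OO(ML^6)$ self-crossings, and $L=(1+o(1))\log M$, so $M$ of these loops are as required.
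\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{LargeK}]
Fix $\eps>0$, take the loops from Lemma~\ref{RandomLoops}, and let $t=M^2$. In this proof, $o(1)$ refers to $M\to\infty$ and does not depend on $n$.

Call a sequence of $t$ of these loops \defn{balanced} if it uses each loop at most $(1+\eps)M$ times. Let $\cW\subseteq\pi_1(T,o)$ be the set of products of balanced sequences. By Chernoff's bound, a uniformly random sequence is unbalanced with probability $o(1)$. Let $w$ be its product. By Lemma~\ref{Products}, and by conditioning on whether the sequence is balanced,
\[
 t\log M-\OO(t\log\log M)\leq\Ent(w)\leq\log2+\log\abs\cW+o(1)\cdot t\log M.
\]
Thus $\log\abs\cW\geq(1-o(1))\,t\log M$.

Let $s=n-2$. Place vertices at $(0,0),(1,0),\dotsc,(s,0)$ and at $x=(-s-1,0)$. For $0\leq j\leq s$, let $C_j$ be the circle of radius $j+\frac12$ about the origin. Let $b_j$ be the loop that follows the horizontal axis from $x$ to $C_j$, goes round $C_j$, and returns. Then $b_0,\dotsc,b_s$ is a basis for the fundamental group of the plane minus the vertices other than $x$.

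For $1\leq j\leq s$, let $T_j$ be the open region between $C_{j-1}$ and $C_j$, minus $(j,0)$. Identify $T_j$ with $T$ by a diffeomorphism under which $\lambda$ is the part of the negative horizontal axis in $T_j$. Let $o_j$ be the image of $o$. This identifies $\pi_1(T,o)$ with $\langle b_{j-1},b_j\rangle$, preserving word length.

For each $(w_1,\dotsc,w_s)\in\cW^s$, define a loop at $x$ as follows. Travel along the axis to $o_1$ and back. On the way back, at each of $o_1,\dotsc,o_s$ in turn, traverse in $T_j$ a balanced sequence with product $w_j$. The class of this loop is the product of the images of $w_1,\dotsc,w_s$. Apply Lemma~\ref{Products} with the $w_j$ independent and uniform in $\cW$. The logarithm of the number of classes obtained is at least
\[
 s\bigl(\log\abs\cW-\OO(\log M)\bigr)\geq(1-o(1))\,st\log M.
\]
Keep one loop for each class, up to reversal. This loses a factor of at most $2$.

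Draw all these loops at once, using a separate parallel copy for each use of each piece, and joining the pieces by chords in a small disc around each $o_j$. Consider the crossings of two loops in $T_j$. The chords give $\OO(t^2)$ crossings, and the copies of the axis give $\OO(t\log^6M)$. Each crossing in Lemma~\ref{RandomLoops} gives at most $2(1+\eps)^2M^2$. So for large $M$, the two loops cross at most
\[
 K_M\coloneqq(1+\eps)^4\,\frac{t^2\log^2M}{\pi^2}
\]
times in $T_j$. The same bound holds for self-crossings. Hence the drawing is non-homotopic and $\lfloor sK_M\rfloor$-crossing.

Take the largest $M$ with $sK_M\leq k$. If $k/n\to\infty$, then $M\to\infty$. Since $K_{M+1}/K_M\to1$, we have $sK_M=(1-o(1))k$. Therefore
\[
 \log h(n,k)\geq(1-o(1))\,st\log M=\frac{\pi-o(1)}{(1+\eps)^2}\sqrt{sk}.
\]
As $\eps$ was arbitrary, the result follows.
\end{proof}

\section{Number of Edges in Drawings with Few Crossings}\label{sec:small}

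This section proves Theorem~\ref{SmallK}. The first lemma supplies the exponent $k+1$, and holds on every punctured surface. Planarity is then used to reduce the base from $\OO(n)$ to $\OO(n/k)$.

Fix an ideal triangulation and a finite set $\cA$ of oriented arcs. A node is a \defn{split} if some member of $\cA$ turns left there and some member turns right there. Przytycki~\cite{Przytycki15} also gains one crossing at a time from places where arcs separate. Our counting is modelled on the order-shattering form of the Sauer--Shelah lemma due to Anstee, R\'onyai and Sali~\cite{ARS02}. The difference here is that a branch may meet the same label many times, and we use Young diagrams to account for this.

\begin{lemma}\label{Shatter}
Suppose that $i(\alpha,\beta)\leq k$ for all distinct $\alpha,\beta\in\cA$. Let $\Sigma_0,\dotsc,\Sigma_\ell$ be sets of labels, each of size at most $q$, where $q\geq1$. Call a list of labels \defn{admissible} if it is a concatenation of \textup{(}possibly empty\textup{)} lists from $\Sigma_0,\dotsc,\Sigma_\ell$ in this order. Suppose that for each $\alpha\in\cA$, the label of its root followed by the labels of the splits along its branch is an admissible list. Then
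\[
 \abs\cA\leq2\binom{\ell+k+2}{k+1}(8q)^{k+1}.
\]
\end{lemma}

Taking $\ell=0$ and $q=6s$ shows that a family of arcs crossing pairwise at most $k$ times has size at most
\begin{equation}\label{eq:surface}
 2(k+2)(48s)^{k+1}.
\end{equation}
This extends Przytycki's bound $\OO_k(s^{k+1})$ to arcs with any number of self-crossings.

\begin{proof}[Proof of Lemma~\ref{Shatter}]
A \defn{pattern} is a sequence $\omega=(\tau_1,Y_1)\dotsm(\tau_r,Y_r)$, where $r\geq0$, the $\tau_j$ are labels with $\tau_j\neq\tau_{j+1}$, and the $Y_j$ are non-empty Young diagrams. The \defn{weight} of a diagram is the larger of its number of rows and its number of columns. The weight $\abs\omega$ of a pattern is the sum of the weights of its diagrams.

We define when a node $u$ \defn{shatters} a pattern, by induction on $r$. It shatters the empty pattern if some member of $\cA$ passes through $u$. Now let $\omega$ be a pattern that does not start with the label $\tau$. A \defn{$(\tau,\omega)$-fork} is a node of label $\tau$ both of whose children shatter $\omega$. A \defn{left chain} is a sequence of $(\tau,\omega)$-forks in which each is a descendant of the left child of the previous one. Let $d^\sL_u(\tau,\omega)$ be the largest number of forks in a left chain of descendants of $u$. Define right chains and $d^\sR_u(\tau,\omega)$ symmetrically. Then $u$ shatters $(\tau,Y)\omega$ if $Y$ has at most $d_u^\sL(\tau,\omega)$ rows and at most $d_u^\sR(\tau,\omega)$ columns.

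A pattern shattered by a node is shattered by all its ancestors. So a node that shatters $(\tau,Y)\omega$ also shatters $\omega$. It follows that every fork is a split.

\textbf{Claim 1.} \emph{The number of patterns shattered by a node $u$ is at least the number of members of $\cA$ passing through $u$.}

This is clear if at most one member passes through $u$. Only finitely many nodes are on two branches, so by induction we may assume the claim for both children of $u$. Let $\tau$ be the label of $u$. There are $\binom{a+b}a$ Young diagrams with at most $a$ rows and at most $b$ columns, including the empty one. So any node $v$ shatters exactly
\[
 \sum_\omega\binom{d_v^\sL(\tau,\omega)+d_v^\sR(\tau,\omega)}{d_v^\sL(\tau,\omega)}
\]
patterns, where $\omega$ ranges over the patterns that are shattered by $v$ and do not start with $\tau$.

Compare this sum for $u$ with the sums for its children, one $\omega$ at a time. Write $a=d_u^\sL(\tau,\omega)$ and $b=d_u^\sR(\tau,\omega)$. If just one child shatters $\omega$, then its term is at most $\binom{a+b}a$. If both do, then $u$ is a $(\tau,\omega)$-fork. So the left child has $d^\sL\leq a-1$ and $d^\sR\leq b$, and the right child has $d^\sL\leq a$ and $d^\sR\leq b-1$. Their terms sum to at most $\binom{a+b-1}{a-1}+\binom{a+b-1}{a}=\binom{a+b}a$. This proves Claim~1.

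Call two nodes \defn{unrelated} if neither is a descendant of the other.

\textbf{Claim 2.} \emph{If unrelated nodes $u,u'$ both shatter $\omega$, then there are $\alpha,\beta\in\cA$, passing through $u,u'$ respectively, such that $(\alpha,\beta)$ and $(\beta,\alpha)$ together have at least $\abs\omega$ inversions formed by a descendant of $u$ and a descendant of $u'$.}

This is clear for the empty pattern. Let $\omega=(\tau,Y)\omega'$, where $Y$ has weight $d$. Suppose that $Y$ has $d$ rows. Take left chains of $(\tau,\omega')$-forks $z_1,\dotsc,z_d$ below $u$ and $z'_1,\dotsc,z'_d$ below $u'$. These $2d$ nodes are distinct and have label $\tau$. By symmetry, assume that the smallest of them is some $z_i$. Let $v$ be the right child of $z_i$, and let $v'$ be the left child of $z'_d$. These nodes are unrelated and shatter $\omega'$. By induction there are $\alpha$ through $v$ and $\beta$ through $v'$ with $\abs{\omega'}$ inversions among the descendants of $v$ and $v'$. Now $\alpha$ turns right at $z_i$, and $\beta$ turns left at every $z'_j$. So the pairs $z_i<z'_j$ are $d$ further inversions. If instead $Y$ has $d$ columns, use right chains and the largest node, and exchange left and right. This proves Claim~2.

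Arcs through unrelated nodes are distinct. So by Claim~2 and Lemma~\ref{Inversions}, a pattern shattered by two different roots has weight at most $k$.

\textbf{Claim 3.} \emph{Every shattered pattern has weight at most $k+1$.}

Suppose that $(\tau,Y)\omega'$ is shattered, where $Y$ has weight $d$. As before, we may assume that there is a left chain $z_1,\dotsc,z_d$ of $(\tau,\omega')$-forks. Let $z_i$ be its smallest node. Apply Claim~2 to $\omega'$, the right child of $z_i$ and the left child of $z_d$. For the two arcs obtained, the pairs $z_i<z_j$ with $j\neq i$ are $d-1$ further inversions. So $d-1+\abs{\omega'}\leq k$, which proves Claim~3.

By Claim~1, $\abs\cA$ is at most the number of pairs consisting of a root and a pattern that it shatters. The labels of such a pattern occur in order at splits along one branch from that root. If the pattern has weight $k+1$, then it determines the root, and we record its list of labels. Otherwise it has at most $k$ labels, and we record the label of the root followed by these. In each of the two cases, we record an admissible list of length at most $k+1$. The number of such lists is at most
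\[
 \sum_{r=0}^{k+1}\binom{\ell+r}{r}q^r\leq\binom{\ell+k+2}{k+1}q^{k+1}.
\]
It remains to record the diagrams. There are at most $\binom{2d}d\leq4^d$ diagrams of weight $d$. So the number of sequences of non-empty diagrams with total weight at most $k+1$ is at most $1+\sum_{j=1}^{k+1}2^{j-1}4^j\leq8^{k+1}$. The lemma follows.
\end{proof}

We will apply Lemma~\ref{Shatter} with $\ell=\OO(k)$ and $q=\OO(n/k)$. Following~\cite{GISW}, we sort the edges of the drawing by how they cross an auxiliary plane graph, called a frame. Our frame has only $\OO(k)$ edges, and is built by recursive separation in the manner of Frederickson~\cite{Frederickson87}. We need two known results.
\begin{itemize}
\item (Miller~\cite{Miller86}) Every simple plane triangulation with $\nu$ vertices and non-negative vertex weights has a cycle of length $\OO(\sqrt\nu)$ with at most two thirds of the total weight strictly on each side.
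\item (Tutte~\cite{Tutte63}) There are at most $12^E$ rooted planar maps with $E$ edges. Here a \defn{rooted planar map} is a connected multigraph embedded in the oriented sphere with one distinguished directed edge, considered up to homeomorphism. Such a map has no non-trivial automorphism.
\end{itemize}

For the next two lemmas, fix $1\leq k<n$ and a $k$-crossing drawing of a multigraph $G$ in general position, with $n$ vertices and $m\geq n$ edges. We work on the sphere, and let $P=V(G)\cup\{\infty\}$. Let $U$ be a face of a plane graph that is disjoint from $P$. Then $U\setminus P$ is homeomorphic to a sphere with some number $q(U)$ of punctures: one for each point of $P\cap U$, and one for each component of the complement of $U$.

\begin{lemma}\label{Frame}
There is a simple plane graph $F$ without isolated vertices, disjoint from $P$ and in general position with $G$, such that\textup{:}
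\begin{itemize}
\item $F$ has $\OO(k)$ edges\textup{;}
\item $q(U)\leq12n/k$ for every face $U$ of $F$\textup{;}
\item there are $\OO(km)$ crossings between $F$ and $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_0=12n/k>12$. Start with $F$ empty, so that its only face has $q(U)=n+1$. While some face $U$ has $q(U)>q_0$, divide it as follows.

Cut the sphere along $F$, so that $U$ becomes the interior of a compact surface, and collapse each boundary circle of this surface to a point. The result is a sphere with $q(U)$ \defn{marked} points: the collapsed circles and the points of $P\cap U$. The drawing induces a plane multigraph on this sphere, whose vertices are the marked points and the crossings in $U$. Let $E(U)$ be its number of edges. Subdivide each edge twice, and extend to a simple triangulation with $\OO(E(U)+q(U))$ vertices. Miller's theorem gives a cycle $J$ of length $\OO(\sqrt{E(U)+q(U)})$ with at most $\frac23q(U)$ marked points strictly on each side.

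Perturb $J$ into general position with $G$, so that it avoids $P$ but still passes through the same collapsed circles. Each point of $P$ that was on $J$ is put, in turn, on a side that currently has the fewest marked points. So each side still has at most $\frac23q(U)$ marked points. The perturbation creates crossings only near the vertices of $J$. In the induced multigraph, unmarked vertices have degree at most $4$, and the degrees of the points of $P$ sum to at most $2m$. Hence $J\cap U$ crosses $G$ at most
\begin{equation}\label{eq:cut}
 \OO\bigl(\sqrt{E(U)+q(U)}+m\bigr)
\end{equation}
times. Undo the collapsing and add $J\cap U$ to $F$. This adds either a closed curve, on which we put one vertex, or disjoint curves ending at distinct new vertices of degree $3$.

The face $U$ is replaced by two faces $U_1$ and $U_2$, and $q(U_j)$ is one more than the number of marked points strictly on the corresponding side of $J$. Thus
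\[
 q(U_j)\leq\tfrac23q(U)+1\leq\tfrac34q(U)\qquad\text{and}\qquad q(U_1)+q(U_2)\leq q(U)+2.
\]
In particular, the process stops. Also, the values of $\max\{q(\cdot)-2,0\}$ at $U_1$ and $U_2$ sum to at most its value at $U$.

For $j\geq0$, say that a face $U$ that gets divided has \defn{level} $j$ if $(4/3)^jq_0<q(U)\leq(4/3)^{j+1}q_0$. The faces of level $j$ are pairwise disjoint, so they satisfy $\sum(q(U)-2)\leq n-1$. Hence they satisfy $\sum q(U)\leq2n$, and there are at most $(3/4)^jk$ of them. So there are at most $4k$ divisions in all. The final $F$ has at most $4k+1$ faces and at most $4k$ vertices of degree $2$, and its other vertices have degree $3$. By Euler's formula it has $\OO(k)$ edges. Subdivide each edge twice to make it simple.

Let $Z$ be the final number of crossings between $F$ and $G$. The drawing of $G$ has at most $km^2$ crossings, so the faces of any one level satisfy $\sum E(U)\leq m+2km^2+Z$. Sum \eqref{eq:cut}, using the Cauchy--Schwarz inequality on each level and $n\leq m$. This gives
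\[
 Z=\OO\Bigl(km+\sum_{j\geq0}\sqrt{(3/4)^jk\,(km^2+Z)}\Bigr)=\OO\bigl(km+\sqrt{kZ}\bigr),
\]
and so $Z=\OO(km)$.
\end{proof}

Fix such a frame $F$, and orient the edges of $G$. Call an edge of $G$ \defn{short} if its number of crossings with $F$ is at most twice the average. So at least $m/2$ edges are short, and each crosses $F$ at most $\OO(k)$ times. The \defn{itinerary} of an edge consists of the face of $F$ in which it starts, and the list of edges of $F$ that it crosses, with the direction of each crossing.

\begin{lemma}\label{Itineraries}
The short edges have $2^{\OO(k)}$ different itineraries.
\end{lemma}

\begin{proof}
The edges that miss $F$ have $\OO(k)$ itineraries. Group the other short edges by the set of components of $F$ that they meet. There are $2^{\OO(k)}$ groups. Fix a group, let $F'$ be the union of its components, and fix an edge $\beta$ in the group. Trim all edges of $G$ slightly at both ends.

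For any other edge $\alpha$ in the group, place vertices at the ends and crossings in $F'\cup\beta\cup\alpha$. The result is a connected plane multigraph with $\OO(k)$ edges. Root it at the start of $\beta$, and mark the start of $\alpha$. By Tutte's bound, there are $2^{\OO(k)}$ possibilities for this marked rooted map.

The map determines the itinerary of $\alpha$. Indeed, $\alpha$ is traced from the marked vertex by going straight on at each crossing. Removing $\alpha$ leaves a subdivision of the fixed connected rooted map $F'\cup\beta$. That map has no non-trivial automorphism, so each edge crossed by $\alpha$ is identified, along with the direction of crossing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SmallK}]
The lower bound follows from \eqref{eq:GISW}. For the upper bound, take a non-homotopic $k$-crossing drawing and delete its trivial loops. Let $G$ be the remaining multigraph, with $m$ edges in general position. Since $n\leq(2n/(k+1))^{k+1}$, it suffices to show that $m\leq2^{\OO(k)}(n/k)^{k+1}$, and we may assume that $m\geq n$.

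Let $F$ be given by Lemma~\ref{Frame}, and let $S$ be the sphere minus $P\cup V(F)$. The edges of $G$ represent distinct arcs in $S$, since they already do so in the sphere minus $P$. Extend the edges of $F$ to an ideal triangulation of $S$, and encode arcs using this triangulation.

Let $(a,b)$ be a lift of a short edge, with gates $g_0,g_1,\dotsc$. The gates define an infinite non-backtracking \defn{walk} in the dual multigraph of the triangulation, starting at the triangle behind $g_0$. The walk starts in the same face of $F$ as the edge. If $g_j$ lies over an edge of $F$, then its ends do not lie over $P$, so it separates $a$ from $b$. The lifted edge must therefore cross all such gates from back to front, and it first meets them in order. So the crossings of the walk with $F$ form a sublist of the itinerary. Each itinerary has $2^{\OO(k)}$ sublists. By Lemma~\ref{Itineraries}, there is a set $\cA$ of at least $2^{-\OO(k)}m$ oriented arcs whose walks all start in the same face $U_0$ and cross the same edges $f_1,\dotsc,f_\ell$ of $F$ in the same directions, where $\ell=\OO(k)$. Let $U_j$ be the face entered through $f_j$. These crossings cut each walk into parts numbered $0,\dotsc,\ell$.

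Fix $j$. Consider the multigraph whose vertices are the triangles in $U_j$, and whose edges are dual to the edges of the triangulation inside $U_j$. It is a deformation retract of $U_j\setminus P$, so its number of edges minus its number of vertices is $q(U_j)-2$. Attach a new leaf across the side by which part $j$ enters (if $j>0$) and across the side by which it exits (if $j<\ell$), using one leaf if these sides coincide. Then repeatedly delete leaves other than the new ones. The resulting connected multigraph $K_j$ has maximum degree at most $3$ and at most two leaves, and $\sum_v(\deg v-2)=2q(U_j)-4$. So it has at most $2q(U_j)\leq24n/k$ vertices of degree $3$. Let $\Sigma_j$ be the set of labels of the gates, in either direction, over the sides of these triangles. Then $\abs{\Sigma_j}\leq144n/k$.

Part $\ell$ of each walk is infinite. Part $0$ can be extended backwards forever inside $U_0$, without backtracking, by circling the initial puncture in either direction. A non-backtracking walk, each of whose ends is infinite or at a new leaf, never visits a deleted leaf. So part $j$ of every walk from $\cA$ lies in $K_j$, and both backward extensions lie in $K_0$.

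It follows that the triangle behind $g_0$ has degree $3$ in $K_0$, so the label of the root is in $\Sigma_0$. At a split, two walks that have agreed so far enter a triangle through one side and leave through the other two. If this triangle is visited in part $j$, then it has degree $3$ in $K_j$, so the label of the split is in $\Sigma_j$. Thus Lemma~\ref{Shatter} applies, and
\[
 m\leq2^{\OO(k)}\abs\cA\leq2^{\OO(k)}\cdot2^{\ell+k+3}\Bigl(\frac{8\cdot144\,n}{k}\Bigr)^{k+1}=2^{\OO(k)}\Bigl(\frac nk\Bigr)^{k+1}.\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

When $k$ and $n$ have the same order, our results determine $\log h(n,k)$ only up to a constant factor. Does $\frac1n\log h(n,\lfloor cn\rfloor)$ converge for each $c>0$, and to what? By Theorems~\ref{LargeK} and~\ref{SmallK}, the limit would be $c\log(1/c)+\OO(c)$ as $c\to0$, and $(\pi+o(1))\sqrt c$ as $c\to\infty$.

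Lemma~\ref{Entropy} and the bound \eqref{eq:surface} hold on every punctured surface, but Lemmas~\ref{Frame} and~\ref{Itineraries} use both planarity and the bound on self-crossings. Is there an absolute constant $C$ such that, for $1\leq k\leq s$, every family of arcs crossing pairwise at most $k$ times on a punctured surface of Euler characteristic $-s$ has at most $(Cs/k)^{k+1}$ members?

\end{document}
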